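\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\operatorname{\mathsf{P}}}
\newcommand{\E}{\operatorname{\mathsf{E}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\thb}{{\boldsymbol{\theta}}}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

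\title{A short proof of the Schur${}^2$-concavity theorem\\
for Gaussian measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pinelis showed that convolution with a centered spherical Gaussian density
preserves Schur-concavity in the squared coordinates, and makes it strict
unless the function agrees almost everywhere with a spherically symmetric
one. We give a short proof of both assertions, for all measurable functions
with values in $[0,\infty]$. Raising one squared coordinate of the mean
amounts to adding an independent nonnegative variable to the corresponding
squared coordinate of the Gaussian vector. As in the method of Proschan and
Sethuraman, one transposition of coordinates then gives the inequality. The
same pair of formulas settles the case of equality.
\end{abstract}

\noindent\emph{AMS subject classifications:} Primary 60E15; secondary 62H15.

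\noindent\emph{Keywords:} Gaussian measures, majorization, Schur convexity,
noncentral chi-square distribution, total positivity.

\tableofcontents

\section{Introduction}\label{intro}

Suppose that one observes $\ZZ+\thb$, where $\ZZ$ is standard normal in
$\R^k$, and accepts the hypothesis $\thb=\mathbf{0}$ when the observation
falls in a set $A$. Which alternatives $\thb$ of a given length are the
hardest to detect? Pinelis \cite{pinelis} answered this question for every
set $A$ whose indicator is Schur-concave in the squared coordinates: the
acceptance probability is then Schur-concave in
$(\theta_1^2,\dots,\theta_k^2)$, and so it is largest in the diagonal
directions. His main result, \cite[Theorem~2.1]{pinelis}, allows any
$[0,\infty]$-valued function with this property in place of the indicator,
and it determines when the Schur-concavity is strict. This note gives a
simpler proof of that theorem in its full generality.

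The theorem has two well-known predecessors. Marshall and Olkin \cite{MO74}
proved that Schur-concavity in the coordinates themselves survives
convolution with a Schur-concave density. Hall, Kanter, and Perlman
\cite{HKP} treated squared coordinates when $A$ is a cube, by showing that
$\PP(|Z_1-v|\le c)$ is log-concave in $v^2$.

The only proof of the general theorem known to us is the one in
\cite{pinelis}. It passes to polar coordinates in a plane, sums the Gaussian
kernel over the eight symmetries of the square, and represents the angular
profile of the function by a Stieltjes measure. The resulting kernel is
differentiated, and the sign of the derivative is found from a power series.
Strictness takes a second and longer argument: the function is smoothed with
a smaller variance, the first proof is retraced for the smoothed function,
and the smoothing is removed by means of Lebesgue points.

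The proof below uses none of these steps. Its idea is as follows. Let
$U_j=(Z_j+\theta_j)^2$ and $\theta_1^2>\theta_2^2$. Adding $\de$ to
$\theta_j^2$ has the same effect, in distribution, as adding to $U_j$ an
independent variable $T\ge0$ whose law depends only on $\de$. Given the
unordered pair $\{U_1,U_2\}$, the larger member is more likely to be $U_1$.
So $T$ is more likely to land on the larger member when it is added to $U_1$
than when it is added to $U_2$, and landing there makes a Schur-concave
function smaller. Equality can occur only if it makes no difference where
$T$ lands. That condition involves neither $\thb$ nor $\de$, so one equality
forces all the others.

The device of splitting off an increment and then transposing two
coordinates comes from Proschan and Sethuraman \cite{PS}; see also
\cite[Section~3.J]{MO} and \cite{HPS}. Their preservation theorem concerns
kernels that are totally positive of order~$2$ and form a convolution
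semigroup. The laws of the $U_j$ do not form such a semigroup, since degrees
of freedom add under convolution, and we do not invoke that theorem. The two
properties of these laws that we need, collected in Lemma~\ref{lem}, are
also classical: see Karlin \cite{karlin} for total positivity, and Siegel
\cite{siegel} for the law of $T$, which is the noncentral chi-square law with
zero degrees of freedom. What this note adds is the observation that these
ingredients yield Pinelis's theorem, together with the argument for
strictness.

Section~\ref{results} contains the statements: the theorem in
Subsection~\ref{general}, and its consequence for tests in
Subsection~\ref{tests}. All of them are proved in Section~\ref{proofs}.

\section{Results}\label{results}

\subsection{The Schur${}^2$-concavity theorem}\label{general}

For $\bb,\cc\in[0,\infty)^k$, write $\bb\succeq\cc$ if for every $j$ the sum
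of the $j$ largest coordinates of $\bb$ is at least the corresponding sum for
$\cc$, with equality for $j=k$. Write $\bb\succ\cc$ if, in addition, $\cc$ is
not a permutation of $\bb$. A function $g\colon[0,\infty)^k\to[0,\infty]$ is
\emph{Schur-concave} if $\bb\succeq\cc$ implies $g(\bb)\le g(\cc)$; such a
function is invariant under permutations of the coordinates. It is
\emph{strictly} Schur-concave if, moreover, $\bb\succ\cc$ implies that
$g(\bb)<g(\cc)$ or $g(\bb)=g(\cc)=\infty$.

Squares and square roots of vectors are taken coordinatewise. The Euclidean
norm is $\|\cdot\|$, the standard basis is $\ee_1,\dots,\ee_k$, and
$\ZZ=(Z_1,\dots,Z_k)$ has independent standard normal coordinates. The
following terms are those of \cite{pinelis}.

\begin{definition}
A Lebesgue-measurable $f\colon\R^k\to[0,\infty]$ is \emph{(strictly)
Schur${}^2$-concave} if $f(\xx)=g(\xx^2)$ for all $\xx$, with $g$ (strictly)
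Schur-concave. It is \emph{spherically symmetric} if $f(\xx)$ depends only on
$\|\xx\|$. A set is \emph{Schur${}^2$-convex} if it has a
Schur${}^2$-concave indicator. Functions, or sets, are \emph{equivalent} if
they agree outside a Lebesgue-null set.
\end{definition}

\begin{theorem}[Pinelis {\cite[Theorem~2.1]{pinelis}}]\label{th}
Let $f\colon\R^k\to[0,\infty]$ be Schur${}^2$-concave, let
$\si\in(0,\infty)$, and put $f^{(\si)}(\xx):=\E f(\si\ZZ+\xx)$.
\begin{enumerate}[(I)]
\item The function $f^{(\si)}$ is Schur${}^2$-concave.
\item If $f$ is equivalent to a spherically symmetric function, then
$f^{(\si)}$ is spherically symmetric. Otherwise, $f^{(\si)}$ is strictly
Schur${}^2$-concave.
\end{enumerate}
\end{theorem}

When $f$ is the indicator of a Schur${}^2$-convex set $A$, we have
$\PP(\ZZ\in A+\xx)=f^{(1)}(-\xx)=f^{(1)}(\xx)$. This gives the version for
sets.

\begin{corollary}[{\cite[Corollary~2.2]{pinelis}}]\label{cor:sets}
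For every Schur${}^2$-convex $A\subseteq\R^k$, the probability
$\PP(\ZZ\in A+\xx)$ is Schur${}^2$-concave in $\xx$. It is strictly so if no
spherically symmetric set is equivalent to $A$.
\end{corollary}

\subsection{Application to tests based on $\ell_p$ norms}\label{tests}

The tests that motivated \cite{pinelis} reject the null hypothesis when an
$\ell_p$ norm of the observation is large. For them the theorem reads as
follows.

\begin{corollary}\label{cor:tests}
Let $k\ge2$ and $c\in(0,\infty)$, and let
$\beta_p(\thb):=\PP(\|\ZZ+\thb\|_p>c)$ be the power function. Then $\beta_p$
is strictly Schur${}^2$-concave for $1\le p<2$, and $1-\beta_p$ is strictly
Schur${}^2$-concave for $2<p\le\infty$.
\end{corollary}

\section{Proofs}\label{proofs}

For $k=1$, Theorem~\ref{th} only says that $f^{(\si)}$ is even when $f$ is.
So let $k\ge2$. Besides the Fubini--Tonelli theorem, we use two textbook
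facts.

\begin{enumerate}[(A)]
\item (Muirhead; Hardy, Littlewood, and P\'olya; see
\cite[Section~2.B]{MO}.) For $\bb,\cc\in[0,\infty)^k$, one has
$\bb\succeq\cc$ if and only if $\cc$ can be reached from $\bb$ by finitely
many permutations of coordinates and \emph{transfers}
\begin{equation}\label{eq:transfer}
\ba+\de\ee_1\longmapsto\ba+\de\ee_2,\qquad
\text{where }\ba\in[0,\infty)^k,\quad a_1>a_2,\quad\de>0.
\end{equation}
\item Two Borel measures on a Euclidean space coincide if their moment
generating functions are finite and equal in a neighborhood of the origin.
\end{enumerate}

For $\ba\in[0,\infty)^k$, put $\UU_\ba:=(\ZZ+\sqrt\ba)^2$. Let $\uu^*$ denote
the vector $\uu$ with its first two coordinates interchanged, and let
\[
H:=\{\uu\in(0,\infty)^k\colon u_1>u_2\}.
\]

\begin{lemma}\label{lem}\
\begin{enumerate}[(i)]
\item For each $\de>0$ there is a random variable $T\ge0$, independent of
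$\ZZ$, such that $\UU_{\ba+\de\ee_j}$ has the same law as $\UU_\ba+T\ee_j$
for all $\ba$ and $j$. The null sets of the law of $T$ do not depend on
$\de$.
\item The vector $\UU_\ba$ has a positive density $p_\ba$ on $(0,\infty)^k$.
If $a_1>a_2$, then $p_\ba(\uu)>p_\ba(\uu^*)$ for all $\uu\in H$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem}]
(i) Let $T:=\xi_1+\dots+\xi_N$, where the $\xi_i$ are exponential with mean
$2$, $N$ is Poisson with mean $\de/2$, and $\ZZ,N,\xi_1,\xi_2,\dots$ are
independent. For every $\de$, the law of $T$ consists of an atom at $0$ and a
positive density on $(0,\infty)$. For $s<1/2$ and $a\ge0$,
\[
\E e^{s(Z_j+\sqrt a)^2}=\frac{e^{as/(1-2s)}}{\sqrt{1-2s}},\qquad
\E e^{sT}=\E(1-2s)^{-N}=e^{\de s/(1-2s)}.
\]
Multiplying the first expression by the second changes $a$ into $a+\de$. The
claim follows by (B), as the coordinates of $\UU_\ba$ are independent.

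(ii) The density is
\[
p_\ba(\uu)=\prod_{j=1}^k\frac{e^{-(a_j+u_j)/2}}{\sqrt{2\pi u_j}}\,
\cosh\sqrt{a_ju_j}.
\]
Put $\alpha:=\sqrt{a_1}$, $\gamma:=\sqrt{a_2}$, and
$r(v):=\cosh(\alpha v)/\cosh(\gamma v)$. Then
$p_\ba(\uu)/p_\ba(\uu^*)=r(\sqrt{u_1})/r(\sqrt{u_2})$. If $\alpha>\gamma$,
this ratio exceeds $1$ on $H$, because
$(\ln r)'(v)=\alpha\tanh(\alpha v)-\gamma\tanh(\gamma v)>0$ for $v>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th}]
Replacing $f$ by $f(\si\,\cdot)$, we may take $\si=1$. Write
$f(\xx)=g(\xx^2)$. The function $g(\uu)=f(\sqrt\uu)$ is Schur-concave and
Lebesgue measurable, and $f^{(1)}$ is measurable by Tonelli's theorem. Since
each $Z_j$ is symmetric,
\[
f^{(1)}(\xx)=G(\xx^2),\qquad\text{where}\quad G(\ba):=\E g(\UU_\ba).
\]
Like $g$, the function $G$ is invariant under permutations.

(I) Take any $\ba\in[0,\infty)^k$ and $\de>0$, and abbreviate
\[
g_j:=g(\uu+T\ee_j),\qquad p:=p_\ba(\uu),\qquad p^*:=p_\ba(\uu^*).
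\]
By Lemma~\ref{lem}(i), $G(\ba+\de\ee_j)=\E\int_{(0,\infty)^k}g_j\,p\dd\uu$.
On the region $u_1<u_2$, substitute $\uu^*$ for $\uu$. This interchanges
$g_1$ and $g_2$, by the permutation invariance of $g$. Hence
\begin{equation}\label{eq:fold}
\begin{aligned}
G(\ba+\de\ee_1)&=\E\int_H(g_1\,p+g_2\,p^*)\dd\uu,\\
G(\ba+\de\ee_2)&=\E\int_H(g_2\,p+g_1\,p^*)\dd\uu.
\end{aligned}
\end{equation}
Now let $a_1>a_2$. On $H$ we have $p>p^*>0$ by Lemma~\ref{lem}(ii), and
$g_1\le g_2$ because $\uu+T\ee_1\succeq\uu+T\ee_2$. Where $g_2=\infty$, both
integrands in \eqref{eq:fold} are infinite. Elsewhere, the second minus the
first equals
\begin{equation}\label{eq:gap}
(g_2-g_1)(p-p^*)\ge0.
\end{equation}
So no transfer \eqref{eq:transfer} decreases $G$. By (A), $G$ is
Schur-concave.

(II) The first assertion holds because $\ZZ$ has a spherically symmetric
density, say $\varphi$. For the second, suppose that $G$ is not strictly
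Schur-concave, so that $G(\bb)=G(\cc)<\infty$ for some $\bb\succ\cc$. We must
show that $f$ is equivalent to a spherically symmetric function.

A chain from $\bb$ to $\cc$ as in (A) contains a transfer, and by (I), $G$ is
constant along the chain. For that transfer, the two expressions in
\eqref{eq:fold} are finite and equal. By \eqref{eq:gap}, $g_1=g_2$ almost
everywhere with respect to the product of Lebesgue measure on $H$ and the law
of $T$. This condition does not involve $\ba$, and by Lemma~\ref{lem}(i) it
does not depend on $\de$. So \eqref{eq:fold} gives
\[
G(\ba+\de\ee_1)=G(\ba+\de\ee_2)\qquad
\text{for \emph{all} $\ba\in[0,\infty)^k$ and $\de>0$.}
\]
By permutation invariance, $\ee_2$ can be replaced here by any $\ee_j$.
Moving each coordinate in turn into the first one, we get
$G(\xx^2)=G(\|\xx\|^2\ee_1)$. Thus $f^{(1)}$ is spherically symmetric.

The measure $\mu(\mathrm{d}\zz):=f(\zz)\varphi(\zz)\dd\zz$ therefore has the
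spherically symmetric moment generating function
\[
\int_{\R^k}e^{\xx\cdot\zz}\,\mu(\mathrm{d}\zz)=e^{\|\xx\|^2/2}f^{(1)}(\xx).
\]
This function is finite at $\sqrt\bb\ne\mathbf{0}$, hence on the centered
sphere through that point, and hence, by convexity, on the enclosed ball. By
(B), $\mu$ is invariant under each orthogonal map $Q$; that is, $f\circ Q=f$
almost everywhere. Take a Borel version of $f$ and average over $Q$ with
respect to the uniform distribution on the orthogonal group. By Fubini's
theorem, $f$ is equivalent to the spherically symmetric function
$\zz\mapsto\int f(Q\zz)\dd Q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tests}]
A transfer does not decrease $\sum_ju_j^{p/2}$ if $p<2$, by concavity. It
does not increase this sum if $2<p<\infty$, by convexity, nor does it
increase $\max_ju_j$. By (A), the set $\{\xx\colon\|\xx\|_p>c\}$ is therefore
Schur${}^2$-convex for $p<2$, and its complement is so for $p>2$. Since
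$p\ne2$ and $k\ge2$, there are $\xx,\yy$ with $\|\xx\|=\|\yy\|$ and
$\|\xx\|_p<c<\|\yy\|_p$. A rotation taking $\xx$ to $\yy$ carries a small
ball in the complement into the set, so neither is equivalent to a
spherically symmetric set. Now apply Theorem~\ref{th} to the indicator of the
set if $p<2$, and to that of its complement if $p>2$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{HKP}
R.~L. Hall, M.~Kanter, and M.~D. Perlman.
\newblock Inequalities for the probability content of a rotated square and
related convolutions.
\newblock {\em Ann. Probab.}, 8(4):802--813, 1980.

\bibitem{HPS}
M.~Hollander, F.~Proschan, and J.~Sethuraman.
\newblock Functions decreasing in transposition and their applications in
ranking problems.
\newblock {\em Ann. Statist.}, 5(4):722--733, 1977.

\bibitem{karlin}
S.~Karlin.
\newblock {\em Total positivity, Vol.~I}.
\newblock Stanford University Press, Stanford, 1968.

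\bibitem{MO74}
A.~W. Marshall and I.~Olkin.
\newblock Majorization in multivariate distributions.
\newblock {\em Ann. Statist.}, 2(6):1189--1200, 1974.

\bibitem{MO}
A.~W. Marshall and I.~Olkin.
\newblock {\em Inequalities: theory of majorization and its applications}.
\newblock Academic Press, New York, 1979.

\bibitem{pinelis}
I.~Pinelis.
\newblock Schur${}^2$-concavity properties of Gaussian measures, with
applications to hypotheses testing.
\newblock {\em J. Multivariate Anal.}, 124:384--397, 2014; arXiv:1006.0502.
\newblock (``Theorem~2.1'' and ``Corollary~2.2'' above refer to the first
theorem of Subsection~2.1 of the arXiv version and the corollary following
it, which are numbered 2.3 and 2.4 there.)

\bibitem{PS}
F.~Proschan and J.~Sethuraman.
\newblock Schur functions in statistics I. The preservation theorem.
\newblock {\em Ann. Statist.}, 5(2):256--262, 1977.

\bibitem{siegel}
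A.~F. Siegel.
\newblock The noncentral chi-squared distribution with zero degrees of
freedom and testing for uniformity.
\newblock {\em Biometrika}, 66(2):381--386, 1979.

\end{thebibliography}

\end{document}
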